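# The complexity of rational continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuum is rational if it has a base of open sets with countable boundaries. Darji and Marcone determined the descriptive complexity of the neighboring classes of curves and left open the complexity of this one, with the lower bound $\Pi^1_1$ and the upper bound $\Sigma^1_2$. We show that neither bound is exact.

First we prove that the rational continua form a $\Sigma^1_1$-inductive subset of the hyperspace $\mathcal K([0,1]^\omega)$. Then we show that this set is complete $\Sigma^1_1$-inductive, already for Peano continua in the plane. Hence it is $\Delta^1_2$, but it lies outside the $\sigma$-algebra generated by the analytic sets. Finally we obtain a closed family of rational continua with unbounded rim-type.

*Classification:* 54H05, 03E15, 54B20, 54F15, 54F50.

*Keywords:* rational continuum, Suslinian continuum, rim-type, hyperspace, inductive definition, complete set, compactifiable class.

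## 1 Introduction

By a *compactum* we mean a compact metrizable space, and by a *continuum* a nonempty connected compactum. A compactum is *rational* if it has a base of open sets with at most countable boundaries, and it is *regular* if the boundaries can be taken finite. It is *Suslinian* if every disjoint family of its nondegenerate subcontinua is countable. It is *finitely Suslinian* if every such family is *null*, i.e. for each $\varepsilon>0$ it has only finitely many members of diameter greater than $\varepsilon$. For continua we have the classical implications (see [7], [10]):

regular ⟹ finitely Suslinian ⟹ hereditarily locally connected ⟹ rational ⟹ Suslinian ⟹ hereditarily decomposable.

Let $\mathcal K(X)$ be the space of compact subsets of $X$ with the Vietoris topology, let $d_H$ be the Hausdorff metric, and let $N_\varepsilon(A)$ be the open $\varepsilon$-neighborhood of a set $A$. The complexity of a class of compacta is the complexity of the family of all its members in $\mathcal K([0,1]^\omega)$. Given a pointclass $\Gamma$, a set is *$\Gamma$-hard* if every $\Gamma$ subset of a zero-dimensional Polish space is its preimage under a continuous map. It is *$\Gamma$-complete* if it also belongs to $\Gamma$. Our reference for descriptive set theory is [6].

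Five of the six classes above have been classified.

**Theorem 1.1** (Darji [3], Darji and Marcone [4]). The class of regular continua is $\Pi^0_4$-complete. The classes of finitely Suslinian, hereditarily locally connected, Suslinian, and hereditarily decomposable continua are $\Pi^1_1$-complete.

The class of rational continua is $\Sigma^1_2$ by its definition, and it is $\Pi^1_1$-hard. Its exact complexity was left open in [4]; see also the survey [8]. As far as we know, the two bounds have not been improved since. The answer turns out to be the following pointclass.

**Definition 1.2.** Let $Z$ be a Polish space and $D$ a countable set. An *analytic induction* is a family of monotone maps $\Phi_z\colon\mathcal P(D)\to\mathcal P(D)$, $z\in Z$, such that $\{(z,Y): k\in\Phi_z(Y)\}$ is analytic for every $k\in D$. We denote by $\Phi_z^\infty$ the least set $Y$ with $\Phi_z(Y)\subseteq Y$. The sets of the form $\{z:k\in\Phi_z^\infty\}$ are called *$\Sigma^1_1$-inductive*.

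By a theorem of Solovay these are the sets obtained from $\Sigma^0_2$ sets by the game quantifier [9, Section 7C]. An earlier natural example of a complete $\Sigma^1_1$-inductive set is Saint Raymond's set of quasi-bounded trees [11]. Our proofs do not depend on these results.

Our construction has a parallel in the work of Bartoš. Two families of compacta are called *equivalent* if they have the same members up to homeomorphism.

**Theorem 1.3** ([1, Theorem 3.6]). Each $F_\sigma$ family in $\mathcal K([0,1]^\omega)$ is equivalent to a closed family.

In the proof of this theorem the $n$-th compact piece is re-embedded into the $n$-th neighborhood of a limit object, so that the closure adds only the limit object. We apply a similar device inside a single compactum, with segments as the limit objects, and we use it twice.

- Countably many places where the space might be cut are made to converge to two segments. A separator then has to choose one of the places, although they do not form a compact family.
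- Chains of copies of the whole space are squeezed into shrinking neighborhoods of the segments. Cutting a segment then becomes as hard as cutting the whole space.

The second use is related to Lelek's Suslinian curve that is not rational [7], where arcs accumulating on arcs force separators to be uncountable. Coding the branches of a tree by nested pieces of a plane compactum is in the tradition of Becker's examples [6, Section 33].

In the second section we show that the class of rational continua is $\Sigma^1_1$-inductive (Theorem 2.6). In the third section we prepare a hard set of trees. In the fourth section we reduce it to the rational Peano continua in the plane, which solves the problem (Theorem 4.10). The fifth section contains consequences for the projective hierarchy, for equivalent families, and for the rim-type.

## 2 Cuts of compacta

We start by expressing rationality in terms of closed covers.

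**Definition 2.1.** A *cut* of a compactum $X$ is a pair $(M,N)$ of closed sets such that $M\cup N=X$ and $M\cap N$ is countable. The cut *separates $A$ from $B$* if $A\cap N=\emptyset=B\cap M$.

The *rank* of a countable compactum $S$ is the least $\alpha$ such that the Cantor–Bendixson derivative $S^{(\alpha)}$ is empty. The rank of a cut is the rank of $M\cap N$. The *rim-type* of a rational compactum is the least $\alpha$ such that the space has a base of open sets with countable boundaries of rank at most $\alpha$.

**Observation 2.2.** A compactum $X$ is rational if and only if every two distinct points of $X$ are separated by a cut. In that case every two disjoint closed sets are separated by a cut whose rank is at most the rim-type of $X$.

*Proof.* Let $X$ have rim-type $\alpha$ and let $A,B$ be disjoint closed sets. We cover $A$ by finitely many open sets whose closures miss $B$ and whose boundaries have rank at most $\alpha$. If $U$ is their union, then $(\overline U,X\setminus U)$ is the required cut.

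Conversely, if $(M,N)$ and $(M',N')$ are cuts, then so is $(M\cap M',N\cup N')$. So if points are separated by cuts, then by compactness every point $p$ is separated from every closed set $B\not\ni p$ by a cut $(M,N)$. The set $X\setminus N$ is an open neighborhood of $p$ missing $B$, and its boundary lies in $M\cap N$. ∎

Fix a countable base $\mathcal B$ of $[0,1]^\omega$ that contains $\emptyset$ and the whole cube and is closed under finite unions. Whenever a compact set $C$ lies in an open set $O$, there is $U\in\mathcal B$ with $C\subseteq U\subseteq\overline U\subseteq O$. Let $\mathcal D$ be the countable lattice of closed sets generated by the closures and the complements of the members of $\mathcal B$.

**Definition 2.3.** Let $X\in\mathcal K([0,1]^\omega)$. A *task* is a triple $(R,A,B)\in\mathcal D^3$. Its *solution* is a cut of $X\cap R$ that separates $A$ from $B$.

A sequence of tasks $(R_i,A_i,B_i)$, $i\in\omega$, *refines* $(R,A,B)$ if $R_i\subseteq R$ for every $i$ and there is a finite set $F$ disjoint from $A\cup B$ such that the following conditions hold.

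1. For every $\varepsilon>0$ there is $n$ such that $R\setminus N_\varepsilon(F)\subseteq\bigcup_{i<n}R_i$ and $\bigcup_{i\ge n}R_i\subseteq N_\varepsilon(F)$.
2. $X\cap R_i\cap A\subseteq A_i$ and $X\cap R_i\cap B\subseteq B_i$ for every $i$.
3. $X\cap R_i\cap R_j\subseteq(A_i\cap A_j)\cup(B_i\cap B_j)$ whenever $i\ne j$.

These conditions are Borel in $X$, $F$, and the sequence. So refinement is an analytic relation between $X$ and the sequence.

**Lemma 2.4.** If a task is refined by a sequence of tasks that have solutions, then it has a solution.

*Proof.* Let $(M_i,N_i)$ solve $(R_i,A_i,B_i)$. We put $F':=F\cap X\cap R$, $M:=F'\cup\bigcup_iM_i$, and $N:=F'\cup\bigcup_iN_i$. By (1) these sets are closed and cover $X\cap R$. By (2) and the choice of $F$ we have $A\cap N=\emptyset=B\cap M$.

A point of $M_i\cap N_j$ lies neither in $B_i$ nor in $A_j$, so by (3) there is no such point if $i\neq j$. Hence $M\cap N\subseteq F\cup\bigcup_i(M_i\cap N_i)$, which is countable. ∎

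**Lemma 2.5.** If a task has a solution of rank $\alpha>0$, then it is refined by a sequence of tasks that have solutions of rank less than $\alpha$.

*Proof.* Let $(M,N)$ be such a solution of $(R,A,B)$ and let $S:=M\cap N$. Let $F$ be the last nonempty derivative of $S$. It is a finite set disjoint from $A\cup B$.

We put $U_0:=[0,1]^\omega$ and choose $U_{i+1}\in\mathcal B$ such that
$$F\subseteq U_{i+1},\qquad \overline{U_{i+1}}\subseteq O_i:=U_i\cap N_{1/(i+1)}(F),\qquad S\cap\partial U_{i+1}=\emptyset .$$
To do so, take a relatively clopen set $C\subseteq S$ with $F\subseteq C\subseteq O_i$, and insert $U_{i+1}$ and its closure between $C$ and $O_i\setminus(S\setminus C)$. The sets $R_i:=(R\cap\overline{U_i})\setminus U_{i+1}$ belong to $\mathcal D$ and satisfy (1).

Let $E_i:=\partial U_i\cup\partial U_{i+1}$. The compact set $A\cup(M\cap E_i)$ misses $N$, so it lies in some $A_i\in\mathcal D$ that misses $N$. Similarly, $B\cup(N\cap E_i)$ lies in some $B_i\in\mathcal D$ that misses $M$. This gives (2). For $i\ne j$ we have $R_i\cap R_j\subseteq E_i\cap E_j$, which gives (3).

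Finally, $(M\cap R_i,N\cap R_i)$ solves $(R_i,A_i,B_i)$. Its rank is less than $\alpha$ because $R_i$ misses $F$. ∎

**Theorem 2.6.** For every analytic family $\mathcal A\subseteq\mathcal K([0,1]^\omega)$, the family of all rational members of $\mathcal A$ is $\Sigma^1_1$-inductive.

*Proof.* Let $D:=\mathcal D^3\cup\{*\}$. We put a task into $\Phi_X(Y)$ if it has a solution of rank $0$ or if it is refined by a sequence of members of $Y$. We put $*$ into $\Phi_X(Y)$ if $X\in\mathcal A$ and $Y$ contains all tasks $([0,1]^\omega,A,B)$ with $A\cap B=\emptyset$. This is an analytic induction.

By Lemma 2.4 every task in $\Phi_X^\infty$ has a solution. By Lemma 2.5 and induction on the rank, every task that has a solution is in $\Phi^\infty_X$. Distinct points lie in disjoint members of $\mathcal D$. So by Observation 2.2 we have $*\in\Phi_X^\infty$ if and only if $X$ is a rational member of $\mathcal A$. ∎

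## 3 Narrow trees

In this section we turn an analytic induction into a question about a single tree. We write concatenation of sequences as juxtaposition, and $[T]$ is the set of infinite branches of a tree $T$.

**Definition 3.1.** Let $\Lambda:=\mathbb Z\times\{0,1\}$ and let $\mathrm{Tr}$ be the compact zero-dimensional space of all nonempty trees on $\Lambda$.

- A *strategy* is a map $\sigma\colon2^{<\omega}\to\mathbb Z$. For a finite or infinite binary sequence $y$, let $\sigma*y$ be the sequence of the same length whose $m$-th term is $(\sigma(y{\restriction}m),y(m))$.
- For $T\in\mathrm{Tr}$ we consider the compact set $O(T,\sigma):=\{y\in2^\omega:\sigma*y\in[T]\}$.
- The tree $T$ is *narrow* if $O(T,\sigma)$ is countable for some strategy $\sigma$.

**Proposition 3.2.** The set of narrow trees is hard for the class of $\Sigma^1_1$-inductive sets.

*Proof.* Let $\Phi$ be an analytic induction on a zero-dimensional Polish space $Z$. We may suppose that $Z$ is a closed subset of $\omega^\omega$ and that $D=\omega$.

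For $a\in\mathbb Z^\omega$ let $E(a):=\{m:a(m)\text{ is odd}\}$. We identify $\mathbb Z^\omega$ with $\mathcal P(\omega)\times\omega^\omega$ so that $E$ is the first projection. The analytic set $\{(z,Y):k\in\Phi_z(Y)\}$ is then the image of a closed subset of $\omega^\omega\times\mathbb Z^\omega$ under the map $(z,a)\mapsto(z,E(a))$. Hence there are trees $W_k(z)$ on $\mathbb Z$, depending continuously on $z$, such that by monotonicity
$$k\in\Phi_z(Y)\iff E(a)\subseteq Y\text{ for some }a\in[W_k(z)].$$

For fixed $z$ we consider an automaton whose states are the pairs $(k,s)\in\omega\times\mathbb Z^{<\omega}$, the numbers $m\in\omega$, and a symbol $\bot$. It reads a letter $(n,i)\in\Lambda$ as follows.

- From $(k,s)$ it goes to $\bot$ if $sn\notin W_k(z)$. Otherwise it goes to $(k,sn)$ if $i=0$, it goes to the number $|s|$ if $i=1$ and $n$ is odd, and it rejects if $i=1$ and $n$ is even.
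- From a number $m$ it goes to $(m,\emptyset)$.
- From $\bot$ it goes to $\bot$.

Let $T_k(z)$ be the tree of all words that can be read from $(k,\emptyset)$ without rejection. It depends continuously on $z$. It is enough to show that the set $G:=\{k:T_k(z)\text{ is narrow}\}$ equals $\Phi_z^\infty$.

Let $k\in\Phi_z(G)$ and take $a\in[W_k(z)]$ with $E(a)\subseteq G$. For $m\in E(a)$ let $\sigma_m$ witness that $T_m(z)$ is narrow. Let $\sigma$ be any strategy such that $\sigma(0^m)=a(m)$ for all $m$ and $\sigma(0^m1ju)=\sigma_m(u)$ for all $m\in E(a)$, $j\in\{0,1\}$, and $u\in2^{<\omega}$. Then $O(T_k(z),\sigma)$ consists of $0^\omega$ and of the sequences $0^m1jy$ with $m\in E(a)$ and $y\in O(T_m(z),\sigma_m)$. So $k\in G$. Hence $\Phi_z(G)\subseteq G$, and so $\Phi_z^\infty\subseteq G$.

Now let $k\notin\Phi_z^\infty$ and let $\sigma$ be a strategy. We call $u\in2^{<\omega}$ *bad* if the word $\sigma*u$ leads from $(k,\emptyset)$ to $\bot$ or to a state $(l,\emptyset)$ with $l\notin\Phi_z^\infty$. The empty sequence is bad. We claim that every bad $u$ has two incomparable bad extensions.

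This is clear if $\sigma*u$ leads to $\bot$. Suppose that it leads to $(l,\emptyset)$, and put $a(m):=\sigma(u0^m)$. If $a\notin[W_l(z)]$, then some $\sigma*(u0^m)$ leads to $\bot$. Otherwise there is $m\in E(a)\setminus\Phi_z^\infty$, since $l\notin\Phi_z(\Phi_z^\infty)$. Then both $u0^m10$ and $u0^m11$ are bad.

It follows that $O(T_k(z),\sigma)$ contains a Cantor set. Hence $k\notin G$. ∎

## 4 Rational compacta in the plane

To every $T\in\mathrm{Tr}$ we now assign a plane compactum that is rational exactly when $T$ is narrow. We put $I:=[0,1]$, use the maximum metric on $I^2$, and view $I^2$ as a subspace of the Hilbert cube.

**Definition 4.1.** Fix an increasing sequence $(x_n)_{n\in\mathbb Z}$ in $(0,1)$ with the limits $0$ and $1$ such that $x_{n+1}-x_n\le1/2$.

- The segments $\{x_n\}\times I$ are the *rungs*. The segments $\{0\}\times I$ and $\{1\}\times I$ are the left and the right *end*. The union $L$ of the rungs and the ends is the *ladder*.
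- We fix pairwise disjoint nondegenerate closed intervals $H_{n,i}$, $(n,i)\in\Lambda$, lying in $(0,1/3)$ for even $n$ and in $(2/3,1)$ for odd $n$. The rectangles $B_{n,i}:=[x_n,x_{n+1}]\times H_{n,i}$ are the *bridges*.
- Let $J_n:=[1/3,1]$ for even $n$ and $J_n:=[0,2/3]$ for odd $n$. We fix pairwise disjoint nondegenerate closed intervals $G_{n,j}\subseteq(x_n,x_{n+1})$, $j\in\mathbb Z$, ordered as their indices, that converge to $x_n$ as $j\to-\infty$ and to $x_{n+1}$ as $j\to\infty$. The rectangles $S_{n,j}:=G_{n,j}\times J_n$ are the *strips*.
- We divide $S_{n,j}$ by horizontal segments into $|n|+|j|+2$ congruent rectangles, called *tiles*.

The bridges and the strips together form a disjoint family. The strips miss $L$, and for every $\varepsilon>0$ all but finitely many of them lie in $N_\varepsilon(L)$. Each bridge meets $L$ exactly in its vertical sides. The bridges and the tiles have diameter at most $1/2$ and form a null family.

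For $\lambda\in\Lambda$ let $\varphi_\lambda\colon I^2\to B_\lambda$ be the bijection of the form $(x,y)\mapsto(ax+b,cy+d)$ with $a,c>0$. For $t\in\Lambda^{<\omega}$ we put $\varphi_t:=\varphi_{t(0)}\circ\dots\circ\varphi_{t(|t|-1)}$, and we call $Q_t:=\varphi_t[I^2]$ a *cell*. By the ends, rungs, ladder, bridges, strips, and tiles of $Q_t$ we mean the images of these sets under $\varphi_t$. So the bridges of $Q_t$ are the cells $Q_{t\lambda}$.

The cells form a null family. For $b\in\Lambda^\omega$ let $p_b$ be the only point of $\bigcap_mQ_{b\restriction m}$.

**Observation 4.2.** The cells have the following properties.

1. If $s$ and $t$ are incomparable, then $Q_s$ and $Q_t$ have disjoint projections onto the second axis.
2. If $s$ is a proper initial segment of $t$, then $Q_t$ misses the strips of $Q_s$ and meets the ladder of $Q_s$ at most in the ends of $Q_t$.
3. For every $\varepsilon>0$ there is a finite tree $\Theta$ such that every $Q_t$ with $t\notin\Theta$ lies in $N_\varepsilon(\varphi_s[L])$ for some initial segment $s\in\Theta$ of $t$.

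*Proof.* The first two claims follow from the position of the bridges. For the third one, take $r$ such that $2^{-r}$, $x_{-r}$, and $1-x_r$ are less than $\varepsilon$. Let $\Theta$ consist of the words of length at most $r$ whose letters $(n,i)$ satisfy $|n|\le r$, and let $s$ be the longest initial segment of $t$ in $\Theta$. Either $\operatorname{diam}Q_s<\varepsilon$, or $Q_t$ lies in the $\varepsilon$-neighborhood of an end of $Q_s$. ∎

For $T\in\mathrm{Tr}$ we define the *skeleton* $K_T$ as the closure of $\bigcup_{t\in T}\varphi_t[L]$. The strips and the tiles of the cells $Q_t$, $t\in T$, are called *$T$-strips* and *$T$-tiles*.

**Lemma 4.3.** Let $T\in\mathrm{Tr}$.

1. $K_T=\bigcup_{t\in T}\varphi_t[L]\cup\{p_b:b\in[T]\}$, and every horizontal line meets $K_T$ in a countable set.
2. The $T$-strips are pairwise disjoint and miss $K_T$. For every $\varepsilon>0$ all but finitely many of them lie in $N_\varepsilon(K_T)$. The $T$-tiles form a null family.
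3. Let $t\in T$. If a point of $Q_t$ belongs to $K_T$ or to a $T$-strip, then it belongs to the ladder of $Q_t$, to a strip of $Q_t$, or to a cell $Q_{t\lambda}$ with $t\lambda\in T$.

*Proof.* (1) Clearly $p_b\in K_T$ for $b\in[T]$. Let $p\in K_T$ lie on none of the ladders. Suppose that $p$ is in the closure of the union of the ladders $\varphi_s[L]$ where $s\in T$ extends $t$. Since $p$ is not on the ladder of $Q_t$, some neighborhood of $p$ misses this ladder and meets only finitely many bridges of $Q_t$. So the same assumption holds for some $t\lambda\in T$. Starting with $t=\emptyset$, we obtain $b\in[T]$ with $p=p_b$.

A horizontal line meets each ladder in a countable set. By Observation 4.2(1) it contains at most one point $p_b$.

(2) The disjointness follows from (1) and from Observation 4.2(1) and (2), since the strips of a cell miss its ladder and its bridges. The second claim follows from Observation 4.2(3). The third one holds because the cells form a null family and so do the tiles of each cell.

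(3) This follows from (1) and from Observation 4.2(1) and (2). ∎

Now we put a copy of the whole space, with the coordinates interchanged, into every $T$-tile.

**Definition 4.4.** For a $T$-tile $P$ let $\psi_P\colon I^2\to P$ be the bijection of the form $(x,y)\mapsto(ay+b,cx+d)$ with $a,c>0$. It is $1/2$-Lipschitz, and it sends the left and the right end of $I^2$ onto the bottom and the top side of $P$.

By Lemma 4.3(2) the formula $Y\mapsto K_T\cup\bigcup_P\psi_P[Y]$, where $P$ runs over the $T$-tiles, defines a self-map of $\mathcal K(I^2)\setminus\{\emptyset\}$. This map is a contraction with respect to $d_H$. We denote its fixed point by $X_T$, so
$$X_T=K_T\cup\bigcup\nolimits_P\psi_P[X_T].$$

**Lemma 4.5.** The map $T\mapsto X_T$ is continuous.

*Proof.* Given $\varepsilon>0$, take $\Theta$ from Observation 4.2(3). Let $T\cap\Theta=T'\cap\Theta$ and $\delta:=d_H(X_T,X_{T'})$. A point of $X_T$ lies in a cell $Q_t$ with $t\in T\setminus\Theta$, or on the ladder of a cell $Q_s$ with $s\in T\cap\Theta$, or in $\psi_P[X_T]$ for a tile $P$ of such $Q_s$. Its distance from $X_{T'}$ is then at most $\varepsilon$, $0$, or $\delta/2$, respectively. By symmetry $\delta\le\max(\varepsilon,\delta/2)$, and so $\delta\le\varepsilon$. ∎

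By a *main cut* of $X_T$ we mean a cut that separates the left end of $I^2$ from the right end.

**Proposition 4.6.** If $T$ is narrow, then $X_T$ has a main cut.

*Proof.* Let $O(T,\sigma)$ be countable. For $n\in\mathbb Z$ we consider the disjoint compact sets
$$W_n^-:=([0,x_n]\times I)\cup\bigcup_{j\le0}S_{n,j},\qquad W_n^+:=([x_{n+1},1]\times I)\cup\bigcup_{j>0}S_{n,j}.$$
Together they contain the ladder, all strips, and all bridges except $B_{n,0}$ and $B_{n,1}$. These two bridges meet $W_n^-$ only in their left sides and $W_n^+$ only in their right sides.

Let $U:=\{u\in2^{<\omega}:\sigma*u\in T\}$. For $u\in U$ we put
$$M_u:=X_T\cap\varphi_{\sigma*u}[W^-_{\sigma(u)}],\qquad N_u:=X_T\cap\varphi_{\sigma*u}[W^+_{\sigma(u)}].$$
Let $C_m$ be the union of the finitely many cells $Q_{\sigma*u}$ with $u\in U$ and $|u|=m$. The set $C:=\bigcap_mC_m=\{p_{\sigma*y}:y\in O(T,\sigma)\}$ is a countable subset of $X_T$. We put $M:=C\cup\bigcup_uM_u$ and $N:=C\cup\bigcup_uN_u$.

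The set $M$ is closed, being the intersection of the closed sets $C_m\cup\bigcup_{|u|<m}M_u$. The same holds for $N$. By Lemma 4.3(3) and induction we have $X_T\subseteq M\cup N\cup C_m$ for every $m$, so $M\cup N=X_T$.

For $w\in U$, the left end of $Q_{\sigma*w}$ misses $N_w$ and all bridges of $Q_{\sigma*w}$. So it misses $N_v$ for every $v\in U$ extending $w$. The symmetric statement holds for the right end. Taking $w=\emptyset$, and noting that $C$ lies in the bridges of $I^2$, we see that $N$ misses the left end of $I^2$ and $M$ misses the right one.

It remains to check that $M_u\cap N_v=\emptyset$ for all $u,v\in U$. This is clear if $u$ and $v$ are equal or incomparable. Let $u$ be a proper initial segment of $v$ and let $w:=v{\restriction}(|u|+1)$. Then $N_v\subseteq Q_{\sigma*w}$, and $M_u$ meets this cell only in its left end, which misses $N_v$. The remaining case is symmetric. Hence $M\cap N=C$. ∎

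**Proposition 4.7.** If $X_T$ has a main cut, then it is rational.

*Proof.* By a *row* we mean a space $Y=\bigcup_{i<k}(X_T+(i,0))$ with $k\ge1$. Its skeleton $K$ and its strips are the corresponding translates of $K_T$ and of the $T$-strips, with $K$ being the union of the $k$ translates. Since no $T$-strip meets the ends of $I^2$, Lemma 4.3(2) holds for rows as well. In particular, for every strip $S$ of $Y$ the set $Y\cap S$ is clopen in $Y$. It is again an affine copy of a row.

First, $K$ is rational. The horizontal line through a point $p\in K$ meets $K$ in a countable set. So there are arbitrarily small rectangles around $p$ whose vertical sides miss $K$. Their horizontal sides meet $K$ in countable sets.

Next we show that every cut $(M_0,N_0)$ of $K$ with nonempty parts extends to a cut of $Y$. Let $(M^*,N^*)$ be a main cut of $X_T$. Let $P_1,\dots,P_l$ be the tiles of a $T$-strip $S$, listed from the bottom to the top. The compact sets
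$$\psi_{P_1}[M^*],\qquad \psi_{P_i}[N^*]\cup\psi_{P_{i+1}}[M^*]\quad(1\le i<l),\qquad \psi_{P_l}[N^*]$$
cover $X_T\cap S$. Since $\psi_{P_i}[M^*]$ misses the top side of $P_i$ and $\psi_{P_i}[N^*]$ misses its bottom side, any two of these sets have countable intersection. We call them, and their translates in $Y$, *fragments*.

The fragments form a null family and cover $Y\setminus K$. For every $\varepsilon>0$ all but finitely many of them lie in $N_\varepsilon(K)$. Let $M$ be the union of $M_0$ and of the fragments $F$ with $d(F,M_0)\le d(F,N_0)$, and let $N$ be the union of $N_0$ and of the other fragments. Every neighborhood of $M_0$ contains all but finitely many fragments of the first kind, so $M$ is closed. Likewise $N$ is closed. The set $M\cap N$ is countable, and $M\cap K=M_0$ and $N\cap K=N_0$.

Now let $p\ne q\in X_T$. We start with the row $X_T$, and as long as both points lie in one strip, we pass to the row in this strip. The set reached after $m$ steps has diameter at most $2^{1-m}$, so the process stops. We obtain a clopen set $Y\subseteq X_T$ containing $p$ and $q$ that is an affine copy of a row, and no strip of $Y$ contains both points.

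If one of the points lies in a strip of $Y$, then they are separated by a clopen set. Otherwise both lie in the skeleton of $Y$. There they are separated by a cut, which extends to $Y$ and hence to $X_T$. By Observation 2.2 the space $X_T$ is rational. ∎

**Proposition 4.8.** For every main cut $(M,N)$ of $X_T$ there is a strategy $\sigma$ such that $O(T,\sigma)$ embeds into $M\cap N$. In particular, $T$ is narrow.

*Proof.* We call the points of $M\setminus N$ *white* and the points of $N\setminus M$ *black*. Both sets are open in $X_T$, and every nondegenerate segment in $X_T$ contains a colored point. A set is *mixed* if it contains points of both colors.

By a *chart* we mean a finite composition of the maps $\psi_P$ for $T$-tiles $P$, including the identity. Every chart maps $X_T$ into $X_T$. For a chart $\psi$, we call the rectangle $\psi[Q_t]$ *split* if the $\psi$-image of the union of the ends of $Q_t$ is mixed. The chart itself is *split* if $\psi[Q_\emptyset]$ is. If a decreasing sequence of split rectangles shrinks to a point, then this point lies in the closures of both colors, and so in $M\cap N$.

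*Claim.* Let $\psi$ be a chart and $t\in T$. If the $\psi$-image of a rung of $Q_t$ is mixed, then there are disjoint $T$-tiles $P,P'$ such that the charts $\psi\circ\psi_P$ and $\psi\circ\psi_{P'}$ are split.

Put $\chi:=\psi\circ\varphi_t$. The rung $\{x_n\}\times I$ is the union of $\{x_n\}\times J_n$ and $\{x_n\}\times J_{n-1}$, and these segments overlap in a nondegenerate segment. So the $\chi$-image of one of them is mixed.

Suppose it is the first one. The strips $S_{n,j}$ converge to it as $j\to-\infty$, and the diameters of their tiles tend to zero. So for all sufficiently negative $j$, the strip $S_{n,j}$ has a tile whose horizontal sides have white $\chi$-images, and a tile whose horizontal sides have black $\chi$-images. Consecutive tiles share a side, and its image contains a colored point. Hence $S_{n,j}$ has a tile such that the image of the union of its horizontal sides is mixed. Two different values of $j$ give $P$ and $P'$.

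For the second segment we use the strips $S_{n-1,j}$ with $j\to\infty$. This proves the claim.

The identity is a split chart. If the claim applied to every split chart, we would obtain a Cantor scheme of split rectangles with vanishing diameters, and $M\cap N$ would be uncountable. So there is a split chart $\psi$ such that no rung of any $Q_t$, $t\in T$, has a mixed image. We assign to each such rung the only color that occurs in its image.

Let $t\in T$ and suppose that $\psi[Q_t]$ is split. The rungs of $Q_t$ converge to both its ends, so there are rungs of both colors. Hence there is $n$ such that the $n$-th and the $(n+1)$-th rung have different colors. The ends of the bridges $Q_{t(n,0)}$ and $Q_{t(n,1)}$ are nondegenerate segments on these two rungs, so the images of both bridges are split.

By recursion we obtain a strategy $\sigma$ such that $\psi[Q_{\sigma*u}]$ is split whenever $\sigma*u\in T$. The map $y\mapsto\psi(p_{\sigma*y})$ is continuous, it is injective by Observation 4.2(1), and it sends $O(T,\sigma)$ into $M\cap N$. ∎

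It remains to make our spaces connected and locally connected.

**Lemma 4.9.** There is a continuous map $T\mapsto Y_T\in\mathcal K(I^2)$ such that $Y_T$ is a Peano continuum containing $X_T$, and $Y_T$ is rational if and only if $X_T$ is.

*Proof.* Fix a refining sequence of finite clopen partitions of $\mathrm{Tr}$ with mesh tending to zero. Let $\mathcal G_m(T)$ be the family of closed dyadic squares of side $2^{-m}$ in $I^2$ that meet $X_{T'}$ for some $T'$ in the same piece of the $m$-th partition as $T$. Every member of $\mathcal G_{m+1}(T)$ is a quarter of a member of $\mathcal G_m(T)$. By Lemma 4.5 we have $\bigcap_m\bigcup\mathcal G_m(T)=X_T$.

Let $\Gamma_m(T)$ be the union of the boundaries of all quarters of the squares in $\mathcal G_0(T)\cup\dots\cup\mathcal G_m(T)$. It is a connected finite graph, and it is locally constant in $T$. We put
$$Y_T:=X_T\cup\bigcup_m\Gamma_m(T)=\bigcap_m\Bigl(\Gamma_m(T)\cup\bigcup\mathcal G_m(T)\Bigr).$$
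This set is compact and $d_H(Y_T,\Gamma_m(T))\le2^{-m}$. So it is a continuum depending continuously on $T$.

For $G\in\mathcal G_m(T)$ the set $Y_T\cap G$ is the closure of the increasing union of the connected graphs $\Gamma_l(T)\cap G$, $l\ge m$. These sets and finitely many short segments cover $Y_T$. So $Y_T$ is a finite union of arbitrarily small connected sets, and hence it is locally connected [10, Theorem 8.4].

Closed subspaces of rational compacta are rational. Conversely, suppose that $X_T$ is rational. Then $Y_T$ is a countable union of rational compacta. In each of them we fix a countable base with countable boundaries, and we let $C$ be the union of all these boundaries. The space $Y_T\setminus C$ is a countable union of closed subspaces of dimension at most zero, so it is zero-dimensional [5, Theorem 1.3.1]. Therefore, every two points of $Y_T$ are separated by a closed set missing $Y_T\setminus C$ [5, Theorem 1.2.11]. Such a set is countable, so $Y_T$ is rational. ∎

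**Theorem 4.10.** Each of the following families is complete $\Sigma^1_1$-inductive: the rational compacta in $[0,1]^\omega$, the rational continua in $[0,1]^\omega$, the rational continua in $I^2$, and the rational Peano continua in $I^2$.

*Proof.* The continua and the Peano continua form analytic families, so all four families are $\Sigma^1_1$-inductive by Theorem 2.6.

If $T$ is narrow, then $X_T$ is rational by Propositions 4.6 and 4.7. If $X_T$ is rational, then it has a main cut by Observation 2.2, and so $T$ is narrow by Proposition 4.8. By Lemma 4.9 the map $T\mapsto Y_T$ is a continuous reduction of the set of narrow trees to each of the four families. The theorem follows from Proposition 3.2. ∎

## 5 Projective classes, equivalent families, and rim-type

We first compare Theorem 4.10 with the previously known bounds. The following facts are standard, and we add a short proof for completeness.

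**Observation 5.1.** Every $\Sigma^1_1$-inductive set is $\Pi^1_2$. Every set in the $\sigma$-algebra generated by the analytic sets is $\Sigma^1_1$-inductive. There is a $\Sigma^1_1$-inductive subset of $\omega^\omega$ whose complement is not $\Sigma^1_1$-inductive.

*Proof.* We have $k\in\Phi_z^\infty$ if and only if every $Y$ satisfies $k\in Y$ or $\Phi_z(Y)\not\subseteq Y$. This is a $\Pi^1_2$ condition.

Analytic sets come from inductions that do not depend on $Y$. The complement of the set given by a Souslin scheme of closed sets $C_s$ is $\{z:\emptyset\in\Phi_z^\infty\}$, where $s\in\Phi_z(Y)$ if and only if $z\notin C_s$ or $sn\in Y$ for every $n$. Countable unions and intersections are obtained by running the inductions side by side and adding one more element to $D$.

Finally, let $\mathcal U$ be an analytic set that is $\omega^\omega$-universal for the analytic subsets of $\omega^\omega\times\mathcal P(\omega)\times\omega$. Put $k\in\Phi_z(Y)$ if $(z,z,Y',k)\in\mathcal U$ for some $Y'\subseteq Y$, and let $A:=\{z:0\in\Phi_z^\infty\}$. Suppose that the complement of $A$ equals $\{z:0\in\Psi_z^\infty\}$ for an analytic induction $\Psi$, coded by $u$. Then $\Psi_u=\Phi_u$, and so $u\in A$ if and only if $u\notin A$. ∎

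**Corollary 5.2.** The family of rational continua is $\Delta^1_2$, so it is not $\Sigma^1_2$-complete. It does not belong to the $\sigma$-algebra generated by the analytic sets, so it is not coanalytic.

*Proof.* The family is $\Sigma^1_2$, since one may quantify over a sequence of cuts indexed by the disjoint pairs in $\mathcal D$, and being a countable compactum is a coanalytic condition. It is $\Pi^1_2$ by Theorem 2.6 and Observation 5.1.

If it belonged to the $\sigma$-algebra, then by Theorem 4.10 so would every $\Sigma^1_1$-inductive subset of $\omega^\omega$. The complement of every such set would then be $\Sigma^1_1$-inductive, contrary to Observation 5.1. ∎

The whole complexity is already present inside the next larger class of Theorem 1.1.

**Observation 5.3.** Every continuum $Y_T$ is Suslinian. Hence no coanalytic condition characterizes rationality among the Suslinian Peano continua in the plane.

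*Proof.* Let $C\subseteq Y_T$ be a nondegenerate continuum. If $C\not\subseteq X_T$, then $C$ has a nondegenerate subcontinuum in some graph $\Gamma_m(T)$. If $C\subseteq X_T$, we pass to smaller and smaller rows as in the proof of Proposition 4.7. Since the strips are clopen in their rows, $C$ lies in the skeleton of one of countably many rows.

The graphs and the skeletons are rational for every $T$. So each of them contains a countable set that meets all its nondegenerate subcontinua. Hence so does $Y_T$, and it is Suslinian. The last claim follows because every analytic subset of $\omega^\omega$ is reducible to the set of narrow trees. ∎

Up to the equivalence studied in [1], the complexity drops.

**Observation 5.4.** The family $\mathcal R$ of rational continua is equivalent to a coanalytic family, but not to an analytic one.

*Proof.* Being $\Sigma^1_2$, the family $\mathcal R$ is the projection of a coanalytic set $\mathcal C\subseteq\mathcal R\times2^\omega$. As in [1, Theorem 1.3], we record the witness in the position of the space. The map $(X,c)\mapsto X\times\{c\}$, for nonempty $X$, is a closed embedding into $\mathcal K([0,1]^\omega\times2^\omega)$, which we view as a closed subspace of $\mathcal K([0,1]^\omega)$. The image of $\mathcal C$ is coanalytic and equivalent to $\mathcal R$.

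On the other hand, all homeomorphic copies of the members of an analytic family again form an analytic family [2, Theorem 4.26], and $\mathcal R$ is not analytic. ∎

A coanalytic rank is bounded on every analytic subset of its domain. The rim-type behaves differently, even on the *strongly compactifiable* classes of [2], which are the classes equivalent to closed families.

**Theorem 5.5.** There is a closed family of rational Peano continua in $I^2$ whose rim-types are unbounded in $\omega_1$.

*Proof.* Let $E$ run over the compact space of nonempty trees on $\{0,1\}$. The set of those $E$ for which $[E]$ is uncountable is analytic. By Proposition 3.2 there is a continuous map $E\mapsto T'_E$ such that $T'_E$ is narrow exactly when $[E]$ is uncountable.

Let $T''_E$ consist of the words whose sequence of second coordinates lies in $E$, so $O(T''_E,\sigma)=[E]$ for every $\sigma$. Let $T_E$ consist of the empty word and of the words $(n,i)t$ such that either $n$ is odd and $t\in T'_E$, or $n$ is even and $t\in T''_E$.

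One of the trees $T'_E$, $T''_E$ is always narrow, and hence so is $T_E$. Therefore, the spaces $Y_{T_E}$ form a compact family of rational Peano continua.

Let $[E]$ be countable and let $\alpha$ be the rim-type of $Y_{T_E}$. By Observation 2.2 the subspace $X_{T_E}$ has a main cut of rank at most $\alpha$. By Proposition 4.8 there is $\sigma$ such that $O(T_E,\sigma)$ is countable and of rank at most $\alpha$. Since $T'_E$ is not narrow, $\sigma(\emptyset)$ is even, and so $O(T_E,\sigma)$ contains a copy of $[E]$. Hence $\alpha$ is at least the rank of $[E]$, and these ranks are unbounded in $\omega_1$. ∎

Our continua contain many simple closed curves, so the construction leaves the following undecided.

**Question 5.6.** Is the family of rational dendroids complete $\Sigma^1_1$-inductive?
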